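# Three gadgets and a minimum cut: a short proof of the dichotomy for hypergraph partition functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyer, Goldberg and Jerrum classified the complexity of the partition function of a nonnegative symmetric function of arity $r\ge3$ on $r$-uniform hypergraphs. Their proof is an induction on arity that relies on the Bulatov–Grohe dichotomy and on the Bulatov–Dalmau theorem about Mal'tsev polymorphisms. We give a short proof of the full theorem that needs neither the induction nor these two results. The tractable structure is read directly from three kinds of gadget. Hardness follows from a direct reduction from counting minimum cuts, which also reproves the hardness half of the Bulatov–Grohe dichotomy.

## 1. Introduction

### 1.1 The theorem

Fix a set $D$ of size $q$, an integer $r\ge 3$, and a symmetric function $g$ from $D^r$ to the nonnegative real algebraic numbers. The problem $\mathrm{Eval}(g)$ is to compute

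$$
Z^g(G)=\sum_{\sigma:V\to D}\ \prod_{\{v_1,\dots,v_r\}\in E} g(\sigma(v_1),\dots,\sigma(v_r))
$$

for an $r$-uniform hypergraph $G=(V,E)$. Each edge has $r$ distinct vertices, and no edge is repeated. The problem $\#\mathrm{CSP}(g)$ is the same, but allows both kinds of repetition.

Arithmetic is exact, in the fixed number field $K$ generated by the values of $g$. Reductions are polynomial-time Turing reductions. We write $\mathbf 1[\cdot]$ for the indicator of a statement, and $[s]=\{1,\dots,s\}$.

Put

$$
\mu(x)=\sum_{y\in D^{r-1}}g(x,y).
$$

As in [DGJ], we assume $\mu(x)>0$ for all $x$. An element with $\mu(x)=0$ contributes only at isolated vertices and can be deleted.

Call $x,x'\in D$ *linked* if $g(x,x',w)>0$ for some $w\in D^{r-2}$. The *components* of $D$ are the classes of the equivalence relation generated by linking. Every tuple on which $g$ is positive lies in a single component.

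Say that $g$ has **group form** if each component can be identified with a product $A\times[s]$, where $A$ is a finite Abelian group, so that on this component

$$
g\big((a_1,i_1),\dots,(a_r,i_r)\big)=c\,\lambda_{i_1}\cdots\lambda_{i_r}\,\mathbf 1[a_1+\dots+a_r=b] \tag{1}
$$

for some $b\in A$ and positive constants $c,\lambda_1,\dots,\lambda_s$. All these data may depend on the component. Absorbing $c^{1/r}$ into each $\lambda_i$ gives exactly the condition of [DGJ].

**Theorem 1 (Dyer, Goldberg and Jerrum [DGJ]).** *If $g$ has group form, then $\mathrm{Eval}(g)$ and $\#\mathrm{CSP}(g)$ are in $\mathrm{FP}$, with all arithmetic in $K$. Otherwise both are $\#\mathrm P$-hard, and complete for $\mathrm{FP}^{\#\mathrm P}$. It is decidable which case holds.*

### 1.2 Previous work

The analogous dichotomy for graphs is due to Dyer and Greenhill [DG] for $0/1$ weights, and to Bulatov and Grohe [BG] for nonnegative weights. Chen, Curticapean and Dell [CCD] shortened the proof for $0/1$ weights. Grohe and Thurley [GT] give a version of the Bulatov–Grohe proof with some shortcuts.

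The only proof of Theorem 1 known to us is the original one. It proceeds by induction through the marginals of $g$ of arities $2,\dots,r$. At each level above the first it does three things:

1. It applies the Bulatov–Grohe theorem to factor the weights.
2. It uses two interpolations, one to remove the weights and one to simulate equality.
3. It obtains a Mal'tsev polymorphism from the theorem of Bulatov and Dalmau [BD], and derives the group equation from it by a second induction.

A separate dynamic program keeps the algorithm inside $K$.

Later, Dyer and Richerby [DR] and Cai, Chen and Lu [CCL] proved decidable dichotomies for all unweighted and all nonnegatively weighted counting CSPs, respectively. These also build on [BG]. Their criteria are balance conditions on all definable relations or functions. They do not state the explicit form (1), and their instances allow repetitions.

### 1.3 What is new

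Our contribution is the proof. It has two independent parts.

* **A finite criterion (Proposition 2).** The function $g$ has group form if and only if $q+2$ explicit matrices are block-rank-one. The proof is elementary algebra and involves no complexity theory. For weights in a fixed number field, it gives a polynomial-time test in place of the search through factorizations and group structures in [DGJ].
* **A direct hardness proof (Proposition 3).** Every nonnegative matrix that is not block-rank-one has a hard partition function. This statement is essentially the hardness half of [BG]. We prove it in about a page, by an argument we have not found in the literature.

Beyond textbook algebra, we use exactly one result without proof.

**Fact (Provan and Ball [PB]).** *Given an undirected graph and distinct vertices $u,v$, it is $\#\mathrm P$-hard to count the minimum $u$–$v$ cuts, that is, the edge sets of minimum cardinality whose deletion separates $u$ from $v$.*

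Several ideas are borrowed. The quotient by proportional rows, the unique-completion property, and the use of pendant edges to obtain power sums come from [DGJ]. Testing gadget matrices for rectangular support and rank-one blocks is the viewpoint of [BD, DR, CCL]. Lemma 5 is standard interpolation in the style of [V, DG, BG]. Goldberg and Jerrum [GJ] used minimum cuts as a source of hardness for the Tutte polynomial. Identity (4) below is the classical rule for composing three point reflections.

## 2. The test matrices

A nonnegative matrix is **block-rank-one** if any two rows that are positive in a common column are proportional. This property is preserved by passing to a submatrix, and by scaling rows and columns by positive numbers.

The *test matrices* of $g$ are the following. A semicolon separates the row index from the column index.

$$
\begin{aligned}
P(x_1;\,x_2,\dots,x_r)&=g(x_1,\dots,x_r),\\[2pt]
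F_t(x_1;\,x_2,\dots,x_{r-1})&=\sum_{z\in D}g(x_1,\dots,x_{r-1},z)\,\mu(z)^{t-1}\qquad(1\le t\le q),\\
Q(x,x';\,y,y')&=\sum_{w\in D^{r-2}}g(x,y,w)\,g(x',y',w).
\end{aligned}
$$

**Proposition 2.** *The function $g$ has group form if and only if all its test matrices are block-rank-one. In that case the constants in (1) can be chosen in $K$.*

For a matrix $M$ and a simple bipartite graph $\Gamma$ with specified left and right sides, put

$$
Z_M(\Gamma)=\sum_\sigma\ \prod_{(v,v')\in E(\Gamma)}M(\sigma(v);\sigma(v')).
$$

Here $\sigma$ assigns a row to each left vertex $v$ and a column to each right vertex $v'$.

**Proposition 3.** *If a matrix $M$ of nonnegative algebraic numbers is not block-rank-one, then computing $Z_M$ is $\#\mathrm P$-hard.*

The two propositions are connected by gadget substitution.

**Lemma 4.** *For every test matrix $M$, computing $Z_M$ reduces to $\mathrm{Eval}(g)$.*

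*Proof.* There is an $r$-uniform hypergraph $H$ with disjoint vertex lists $X,Y$ such that $M(x;y)$ is the total weight of the assignments that put $x$ on $X$ and $y$ on $Y$:

* For $P$, it is a single edge.
* For $F_t$, it is an edge with $t-1$ pendant edges attached at its vertex $z$. Each pendant edge has $r-1$ fresh vertices.
* For $Q$, it is two edges sharing $r-2$ vertices.

In each case, no edge of $H$ lies inside $X$ or inside $Y$.

Given $\Gamma$, take a copy of $X$ for each left vertex and a copy of $Y$ for each right vertex. For each edge of $\Gamma$, join the two corresponding lists by a copy of $H$ whose other vertices are fresh. Since $\Gamma$ is simple, two copies of $H$ share at most one list, so they share no edge. The result is an $r$-uniform hypergraph $G$ without repetitions. Summing over the fresh vertices gives $Z^g(G)=Z_M(\Gamma)$. ∎

## 3. Structure: proof of Proposition 2

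Suppose first that the test matrices are block-rank-one. Restricting $g$ to a component leaves $\mu$ unchanged there, and replaces each test matrix by a submatrix. We may therefore assume that $D$ is a single component.

**Step 1: the quotient, from $P$.** Let $A$ be the set of classes of $D$ under proportionality of the rows of $P$, and write $\bar x$ for the class of $x$. Row $x$ of $P$ has sum $\mu(x)$. So this row, divided by $\mu(x)$, depends only on $\bar x$. By symmetry the same holds in every argument of $g$, and hence

$$
g(x_1,\dots,x_r)=\mu(x_1)\cdots\mu(x_r)\,h(\bar x_1,\dots,\bar x_r) \tag{2}
$$

for a symmetric function $h:A^r\to K$. Let $S\subseteq A^r$ be its support. Rows of $P$ from different classes have disjoint supports. Thus every tuple in $A^{r-1}$ has *at most one* completion to a tuple of $S$.

For $a\in A$, put $p_t(a)=\sum_{x\in a}\mu(x)^t$. By (2),

$$
\frac{F_t(x_1;x_2,\dots,x_{r-1})}{\mu(x_1)\cdots\mu(x_{r-1})}
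=\sum_{a\in A}h(\bar x_1,\dots,\bar x_{r-1},a)\,p_t(a). \tag{3}
$$

**Step 2: $h$ is constant on $S$, from $F_1$.** If $g(x,x',w)>0$, then rows $x$ and $x'$ of $F_1$ are both positive in column $w$. Linked elements therefore have proportional rows. Since $D$ is one component, all rows of $F_1$ are proportional.

Row $x$ of $F_1$ has sum $\mu(x)$. So, for $t=1$, the left side of (3) does not depend on $x_1$. Being symmetric, it is a constant $\kappa>0$. It follows that every tuple in $A^{r-1}$ has *exactly one* completion, and that

$$
h(a_1,\dots,a_r)\,p_1(a_r)=\kappa\qquad\text{for all }(a_1,\dots,a_r)\in S.
$$

Since $r-1\ge2$, every pair $(a,a')$ extends to a tuple of $S$. Permuting this tuple to put either $a$ or $a'$ last gives $p_1(a)=p_1(a')$. Hence $h$ takes a single value $c>0$ on $S$.

**Step 3: the group, from $Q$.** For $w\in A^{r-2}$, let $\pi_w(a)$ be the unique element with $(a,\pi_w(a),w)\in S$. Let $\Pi$ be the set of these maps. By symmetry of $S$, each $\pi\in\Pi$ satisfies $\pi^2=\mathrm{id}$. Since every pair extends to a tuple of $S$, any element of $A$ is sent to any prescribed element by some member of $\Pi$.

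Let permutations of $A$ act on pairs coordinatewise. For $e\in A^2$, write $\Pi e=\{\pi e:\pi\in\Pi\}$. By (2),

$$
Q(x,x';y,y')>0\iff(\bar y,\bar y')\in\Pi(\bar x,\bar x').
$$

As $Q$ is block-rank-one, any two of the sets $\Pi e$ are equal or disjoint.

Take $\alpha,\beta,\gamma\in\Pi$ and put $\rho=\alpha\beta\gamma$. For any $e$, the sets $\Pi e$ and $\Pi(\beta\gamma e)$ both contain $\gamma e$. They are therefore equal, so $\rho e\in\Pi e$. Apply this to $e=(a,\rho a)$. We obtain $\pi\in\Pi$ with $\rho a=\pi a$ and $\rho^2a=\pi\rho a$, whence $\rho^2a=\pi^2a=a$. Since $a$ was arbitrary, $\rho=\rho^{-1}$. That is,

$$
\alpha\beta\gamma=\gamma\beta\alpha\qquad\text{for all }\alpha,\beta,\gamma\in\Pi. \tag{4}
$$

Let $T$ be the permutation group generated by the products $\alpha\beta$ with $\alpha,\beta\in\Pi$. For members of $\Pi$, identity (4) gives

$$
(\alpha\beta)(\gamma\delta)=\gamma\beta\alpha\delta=(\gamma\delta)(\alpha\beta),
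\qquad
\pi(\alpha\beta)=(\alpha\beta)^{-1}\pi .
$$

So $T$ is Abelian, and $\pi\tau=\tau^{-1}\pi$ for all $\pi\in\Pi$ and $\tau\in T$. Also, $T$ is transitive: given $a,a'$, take any $\beta\in\Pi$, and then $\alpha\in\Pi$ sending $\beta a$ to $a'$.

Fix an element of $A$ and call it $0$. In a transitive Abelian permutation group, an element that fixes one point fixes every point. So for each $a\in A$ there is a unique $\tau_a\in T$ with $\tau_a(0)=a$. The bijection $a\mapsto\tau_a$ makes $A$ an Abelian group in which $\tau_a$ is translation by $a$. For every $\pi\in\Pi$,

$$
\pi(a)=\pi\tau_a(0)=\tau_a^{-1}\pi(0)=\pi(0)-a .
$$

Thus $(a,a',w)\in S$ if and only if $a+a'=\pi_w(0)$. By symmetry, replacing any two entries $a,a'$ of a tuple by $a+a',0$ does not affect membership in $S$. Hence $(a_1,\dots,a_r)\in S$ if and only if $(a_1+\dots+a_r,0,\dots,0)\in S$. If $b$ is the unique completion of $(0,\dots,0)\in A^{r-1}$, this says

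$$
h(a_1,\dots,a_r)=c\,\mathbf 1[a_1+\dots+a_r=b]. \tag{5}
$$

**Step 4: the weights, from $F_t$.** By (5), the rescaled matrix (3) has entries

$$
c\,p_t(b-\bar x_1-\dots-\bar x_{r-1}).
$$

Keep one representative of each class, so that the rows are indexed by $A$ and the columns by $A^{r-2}$. This matrix is positive and block-rank-one, so all its rows are proportional. Translating $\bar x_2$ shows that they all have the same sum, so they are equal. Therefore $p_t$ is constant on $A$ for $1\le t\le q$.

For each class $a$, pad the multiset $\{\mu(x):x\in a\}$ with zeros to size $q$. These multisets have the same first $q$ power sums, so by Newton's identities they are equal. Since $\mu>0$, all classes have the same size $s$ and the same list of weights $\lambda_1,\dots,\lambda_s\in K$. Label the elements of class $a$ as $(a,1),\dots,(a,s)$ so that $\mu(a,i)=\lambda_i$. Now (2) and (5) give (1), with constants in $K$.

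**The converse.** Suppose $g$ has group form. Entries of a test matrix that involve more than one component vanish, so it suffices to consider one component. There $\mu(a,i)$ is a constant multiple of $\lambda_i$. Write $\bar x$ for the group coordinate of $x$. Substituting (1) shows that, up to positive row and column scalings, the entries of $P$, $F_t$ and $Q$ are respectively

$$
\mathbf 1[\bar x_1=b-\bar x_2-\dots-\bar x_r],\qquad 1,\qquad \mathbf 1[\bar x-\bar x'=\bar y'-\bar y].
$$

In each of these matrices, any two rows are equal or have disjoint supports. ∎

## 4. Hardness: proof of Proposition 3

We will turn $M$ into an interaction of weight $1$ between equal colours and weight less than $1$ between different colours. The heaviest colourings that give $u$ and $v$ different colours then correspond to minimum $u$–$v$ cuts.

### 4.1 Interpolation

Let $\mathcal F$ be a fixed finite set of functions on a finite domain, with nonnegative algebraic values. An instance of $\#\mathrm{CSP}(\mathcal F)$ consists of variables and a list of constraints. Each constraint applies a member of $\mathcal F$ to a tuple of variables, with repetitions allowed. The task is to sum the product of the constraints over all assignments.

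Suppose some constraints of an instance are *marked*. For $\omega>0$, let $U(\omega)$ be the sum of the product of the unmarked constraints, taken over those assignments for which the marked constraints have product $\omega$.

**Lemma 5.** *With an oracle for $\#\mathrm{CSP}(\mathcal F)$, all pairs $(\omega,U(\omega))$ with $\omega>0$ and $U(\omega)\neq0$ can be listed in polynomial time.*

*Proof.* Suppose there are $m$ marked constraints, and the functions in $\mathcal F$ take $\ell$ distinct positive values. The set $\Omega$ of products of $m$ such values has size at most $(m+1)^\ell$, and can be listed in polynomial time. If we repeat every marked constraint $j$ times, the oracle returns

$$
\sum_{\omega\in\Omega}U(\omega)\,\omega^j .
$$

Taking $j=1,\dots,|\Omega|$ gives a nonsingular Vandermonde system for the values $U(\omega)$. Its entries lie in a fixed number field and have polynomial bit length, so it can be solved in polynomial time. ∎

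Consequently, if we adjoin any of the following functions to $\mathcal F$, the enlarged problem reduces to $\#\mathrm{CSP}(\mathcal F)$.

* **(a)** A product of members of $\mathcal F$, possibly with variables identified or summed out. Substitute its definition for each occurrence.
* **(b)** The function $1/f$, where $f\in\mathcal F$ is everywhere positive. Replace each occurrence by a marked $f$, and return $\sum_\omega U(\omega)/\omega$.
* **(c)** The function $\mathbf 1[f=1]$, where $f\in\mathcal F$ satisfies $f\le1$. Replace each occurrence by a marked $f$, and return $U(1)$.

### 4.2 Normalizing the matrix

Delete the zero rows of $M$. This affects only the known factor contributed by isolated vertices. Put

$$
N=MM^{\mathsf T},\qquad B=NN^{\mathsf T}=MM^{\mathsf T}MM^{\mathsf T}.
$$

Both matrices have positive diagonal.

An instance of $\#\mathrm{CSP}(\{B\})$ is a multigraph, possibly with loops. Subdivide every edge, including every loop, into four edges. This gives a simple bipartite graph $\Gamma$ with the original vertices on the left, and $Z_M(\Gamma)$ is the value of the instance. So $\#\mathrm{CSP}(\{B\})$ reduces to computing $Z_M$.

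Starting from $\{B\}$, use (a)–(c) to adjoin, in order,

$$
d(i)=B(i,i),\qquad \frac1{d(i)},\qquad C(i,j)=\frac{B(i,j)^2}{d(i)\,d(j)},
$$

$$
\Delta(i,j)=\mathbf 1[C(i,j)=1],\qquad n(i)=\sum_j\Delta(i,j),\qquad \frac1{n(i)} .
$$

To justify these steps, note that $C(i,j)$ is the squared cosine of the angle between rows $i$ and $j$ of $N$. Hence $C(i,j)\le1$, with equality exactly when these rows are proportional. Call the proportionality classes of rows of $N$ *colours*. Then $C(i,j)$ depends only on the colours of $i$ and $j$. The function $\Delta$ tests equality of colours, and $n(i)\ge1$ is the size of the class of $i$.

Let $\mathcal F$ be the resulting set of functions. We have composed a fixed number of reductions, so $\#\mathrm{CSP}(\mathcal F)$ reduces to computing $Z_M$.

By hypothesis, some rows $i,j$ of $M$ are positive in a common column but are not proportional. By the Cauchy–Schwarz inequality,

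$$
0<N(i,j)^2<N(i,i)\,N(j,j).
$$

So rows $i,j$ of $N$ are neither orthogonal nor proportional, and $0<C(i,j)<1$. Let $\theta\in(0,1)$ be the largest value of $C$ on a pair of distinct colours. Let $R>0$ be the number of ordered pairs of colours that attain it.

### 4.3 Counting minimum cuts

Let $(G,u,v)$ be an instance of the Provan–Ball problem. We may assume that $G$ is connected. Indeed, the problem is trivial if $u$ and $v$ lie in different components, and otherwise the other components can be discarded. Let $k$ be the size of a minimum $u$–$v$ cut.

A *colouring* is any map from the vertices of $G$ to the colours. Its *weight* is the product of $C$ over the edges. It is *separating* if $u$ and $v$ receive different colours.

Put a marked constraint $C$ on each edge of $G$ and an unmarked constraint $1/n$ on each vertex. The factors $1/n$ cancel the number of assignments that induce a given colouring. So $U(\omega)$ is the number of colourings of weight $\omega$. Adding the unmarked constraint $\Delta(u,v)$ counts only the non-separating ones. By Lemma 5 and subtraction, we obtain the number of separating colourings of each positive weight.

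In a separating colouring, the edges whose ends have different colours form a $u$–$v$ cut. Each of them has weight at most $\theta$, and all other edges have weight $1$. So the colouring has weight at most $\theta^k$. Equality holds exactly when this cut is minimum and each of its edges has weight $\theta$.

Now delete a minimum cut from $G$. Restoring any one of its edges reconnects $u$ to $v$. So every edge of the cut joins the component of $u$ to the component of $v$. Since $G$ is connected, there are no other components. A separating colouring of weight $\theta^k$ with this cut is therefore just a choice of colours for the two components on which $C$ equals $\theta$. There are $R$ such choices.

Thus the number of separating colourings of maximum weight is $R$ times the number of minimum $u$–$v$ cuts. We have computed this number using an oracle for $Z_M$. By the Fact, computing $Z_M$ is $\#\mathrm P$-hard. ∎

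## 5. Proof of Theorem 1

**Hardness.** If $g$ does not have group form, then some test matrix is not block-rank-one, by Proposition 2. By Proposition 3 and Lemma 4, $\mathrm{Eval}(g)$ is $\#\mathrm P$-hard. So is $\#\mathrm{CSP}(g)$, which contains it.

Both problems lie in $\mathrm{FP}^{\#\mathrm P}$. As in Lemma 5, the possible weights of an assignment can be listed in polynomial time, and counting the assignments of a given weight is in $\#\mathrm P$. Hence both problems are complete for $\mathrm{FP}^{\#\mathrm P}$.

**The algorithm.** Suppose $g$ has group form. By Proposition 2, we may take the constants in $K$. The partition function is multiplicative over the connected components of an instance. So consider a connected instance of $\#\mathrm{CSP}(g)$ with $m$ constraints, in which variable $v$ occurs $d_v$ times, counted with multiplicity.

An assignment of nonzero weight takes all its values in one component of $D$. By (1), the component $A\times[s]$ contributes

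$$
c^{m}\cdot\nu\cdot\prod_v\ \sum_{i=1}^s\lambda_i^{d_v},
$$

where $\nu$ counts the solutions over $A$ of the system with one equation $\xi_{v_1}+\dots+\xi_{v_r}=b$ for each constraint $(v_1,\dots,v_r)$.

It remains to compute $\nu$, which is standard elimination. Keep the integer coefficients reduced modulo $|A|$. Subtracting an integer multiple of one equation from another preserves $\nu$. So does the same operation on columns, which is an invertible change of unknowns.

Choose a nonzero coefficient as pivot. Use these operations to replace every other coefficient in its column and row by its remainder on division by the pivot. If a nonzero remainder is left, make it the new pivot and repeat. The pivot decreases, so this happens fewer than $|A|$ times.

We then have an equation in a single unknown that occurs nowhere else. Count its solutions by trying every element of $A$, and multiply by the count for the remaining system. When only zero coefficients remain, the remaining unknowns are free if all remaining right sides are $0$, and otherwise there is no solution. The whole computation takes polynomial time.

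**Effectiveness.** By Proposition 2, it suffices to compute the $q+2$ test matrices and compare their rows in pairs. This is a finite exact computation with algebraic numbers. If the weights lie in a fixed number field, such as $\mathbb Q$, it takes time polynomial in the size of the table of $g$. ∎
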